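\documentclass[preprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage[british]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\lams}{\lambda_{\rm s}}
\newcommand{\laml}{\lambda_{\rm L}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The scrambling rate at the onset of chaos as a sum over homoclinic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperbolic fixed point with stability exponent $\lambda$ makes the classical out-of-time-ordered correlator (OTOC) grow at least as $e^{\lambda t}$. For weakly broken integrability, this bound has been expected to be tight, while recent work reports a crossover to the average of $\lambda$ and the Lyapunov exponent. We prove that, for analytic near-integrable area-preserving maps, the OTOC and the mean squared trace of the stability matrix grow at the rate $\lambda+\sum|\chi|+O(\eps^2\log(1/\eps))$. Here $\eps$ measures the splitting of the separatrix, the sum runs over the primary homoclinic orbits, and $\chi$ is the renormalised trace of the stability matrix along such an orbit. The upper and lower bounds are uniform in time and in the width of the wave packet. Chaos thus raises the rate above its integrable value. We evaluate the increase for the driven pendulum and for the kicked rotor, where it is exponentially small and proportional to Lazutkin's constant.
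\end{abstract}

\maketitle

\section{Introduction}

Out-of-time-ordered correlators (OTOCs) carry the notion of sensitivity to initial conditions over to quantum mechanics \cite{Larkin,MSS}. Their classical limit is the phase-space average of a squared element of the stability matrix. Their growth rate is therefore a second-moment exponent, which can be much larger than twice the Lyapunov exponent $\laml$ \cite{Rozenbaum,Pappalardi,Cotler}.

The difference is most visible in integrable systems, where a single unstable fixed point produces exponential growth \cite{Hummel,Xu}. Xu, Scaffidi and Cao \cite{Xu} showed that its stability exponent $\lams$ is a lower bound for the rate. They expected equality for the weakly kicked rotor, and found numerical agreement with it. For a wave packet placed on the fixed point of an integrable system, Steinhuber \emph{et al.} \cite{Steinhuber} identified a crossover from $2\lams$ to $\lams$.

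Less is known once the separatrix has broken into a chaotic layer. Meier \emph{et al.} \cite{Meier} fitted the rate by combinations of $\lams$ and $\laml$. Michel \emph{et al.} \cite{Michel} observed numerically a further crossover of the classical OTOC to the rate $(\lams+\laml)/2$, with a corresponding effective exponent $\lambda_{\rm eff}=(\lams+\laml)/4$ for the trace of the stability matrix. For a pendulum driven with strength $\kappa$, they estimated $\lambda_{\rm eff}$ from products of three stability matrices along one trajectory. Their two estimates tend to $0$ and to $\lams/4$ as $\kappa\to0$. Since $\laml<\lams$ in this regime, these findings are hard to reconcile with Ref.~\cite{Xu}. Does the onset of chaos lower the rate, leave it unchanged, or raise it?

We show that it raises it, and we determine by how much. Each primary homoclinic orbit adds to the rate a term proportional to its splitting angle. The result is a two-sided bound on the exact phase-space average at all times beyond the first crossover. It strengthens the lower bound of Ref.~\cite{Xu}, supplies a matching upper bound, and replaces the effective exponent of Ref.~\cite{Michel} by a formula without adjustable parameters.

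The proof uses an exact form of the separatrix map \cite{Chirikov,Piftankin}, based on the same division of phase space as in Ref.~\cite{Michel}. The lower bound is a weighted count of the strands of the homoclinic tangle, akin to the counts used for topological entropy \cite{RomKedar}. The upper bound must also cover islands and tangencies. We obtain it by integrating by parts along evolved curves, borrowing from Yomdin \cite{Yomdin} the idea that higher derivatives control folding.

Section~\ref{sec:ind} defines the indicators and states the result. Section~\ref{sec:map} constructs the mapping, and Section~\ref{sec:rate} proves the two bounds. Section~\ref{sec:appl} treats the driven pendulum and the kicked rotor, and shows that averages over finitely many trajectories necessarily display a spurious slowdown.

\section{Instability indicators}\label{sec:ind}

Let $H_0(q,p)$ be a real-analytic Hamiltonian on the plane, cylinder or torus. We assume that it has a hyperbolic fixed point whose separatrix $\Sigma$ consists of two homoclinic loops, as for the pendulum. Let $f_0$ be its flow over a fixed time, which we take as the time unit. We consider a family of exact area-preserving maps $f$, such as the stroboscopic maps of a driven system, with the following property.
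\begin{itemize}
\item[(H1)] The maps $f$ are real-analytic and converge to $f_0$ uniformly on a complex neighbourhood of $\Sigma$.
\end{itemize}
We write $O$ for the hyperbolic fixed point of $f$ and $e^{\pm\lambda}$ for its multipliers. The stability matrix after $n$ steps is $M(n)=Df^n$.

The initial density $W$ is a Gaussian of width $w\le1$ centred on $O$, possibly cut off outside a fixed neighbourhood of $O$. A coherent state has $w\sim\sqrt\hbar$. The bulk of the packet leaves $O$ at the time
\begin{equation}
n_w=\lambda^{-1}\log(1/w).
\end{equation}
The classical OTOC, without its prefactor $\hbar^2$, and the mean squared trace are
\begin{equation}
C(n)=\int W\,\{A\circ f^n,B\}^2\,dq\,dp,\qquad
\mathcal T(n)=\int W\,[\Tr M(n)]^2\,dq\,dp .
\end{equation}
The observables are smooth with bounded gradients. At the unperturbed fixed point, $dA$ must not vanish on the unstable direction, nor $dB$ on the stable one. For the pendulum, each can be $q$, $p$ or $\sin p$.

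We denote by $\Lambda$ any limit point of $n^{-1}\log C(n)$ or of $n^{-1}\log\mathcal T(n)$. The root-mean-square trace then has the exponent $\lambda_{\rm eff}=\Lambda/2$. This is the average that reproduces both the integrable value $\lams/2$ and the factor two between trace and OTOC found in Ref.~\cite{Michel}.

The tails of $W$ must not reach a stronger instability elsewhere in phase space. We express this as follows.
\begin{itemize}
\item[(H2)] For each neighbourhood $\mathcal N$ of $\Sigma$ there is a constant $c_{\mathcal N}$ such that, for $f$ close enough to $f_0$, orbits that start in the support of $W$ and never enter $\mathcal N$ obey $\|M(n)\|^2\le c_{\mathcal N}e^{\lambda n}$.
\end{itemize}
Appendix~\ref{app:far} shows that (H2) is automatic if $W$ is cut off near $O$, and checks it for our examples.

A homoclinic orbit $(z_k)$ of $O$ is called \emph{primary} if it makes a single turn along one loop of $\Sigma$. We define
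\begin{equation}\label{eq:chi}
\chi=\lim_{k,l\to\infty}e^{-\lambda(k+l)}\Tr Df^{k+l}(z_{-k}),\qquad
\Gamma=\sum_{\text{primary orbits}}|\chi| .
\end{equation}
We shall see that the limit exists, and that it is nonzero exactly when the stable and unstable manifolds cross transversally along the orbit. Finally, $\eps$ is the $C^2$ size of the splitting between these manifolds, defined in Eq.~\eqref{eq:eps}. It tends to zero as $f\to f_0$. In all our examples $\Gamma$ is of the order of $\eps$.

\begin{theorem}\label{thm}
Assume (H1) and (H2). There are constants $n_0$ and $c_0$ such that, for all $f$ close enough to $f_0$, all $0<w\le1$ and all integers $n\ge n_w+n_0$,
\begin{equation}\label{eq:main}
\Big|\log\big[w^2C(n)\big]-(\lambda+\Gamma)(n-n_w)\Big|
\le c_0\Big[1+(n-n_w)\,\eps^2\log\frac1\eps\Big].
\end{equation}
The same holds for $\mathcal T(n)$. In particular,
\begin{equation}\label{eq:Lambda}
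\Lambda=2\lambda_{\rm eff}=\lambda+\Gamma+O\big(\eps^2\log(1/\eps)\big).
\end{equation}
For $\eps=0$ the terms containing $\eps$ are absent and $\Gamma=0$.
\end{theorem}

Below, $a\lesssim b$ and $a=O(b)$ mean $|a|\le cb$ with $c$ independent of $f$, $w$, $n$ and the number of turns. We write $a\asymp b$ if $a\lesssim b\lesssim a$.

\section{Exact mapping near the separatrix}\label{sec:map}

\subsection{Saddle region}

By Moser's theorem \cite{Moser,SiegelMoser}, there are analytic coordinates $(x,y)$ around $O$ in which, exactly,
\begin{equation}
f(x,y)=\big(xe^{\nu(h)},\,ye^{-\nu(h)}\big),\qquad h=xy,\qquad \nu(0)=\lambda .
\end{equation}
The majorant in its proof depends only on bounds for $f$ and its multipliers. The coordinates therefore exist on a common complex domain, are uniformly bounded there, and depend continuously on $f$ and analytically on analytic parameters (see also Ref.~\cite{FontichSimo}). After a fixed rescaling, the box $|x|,|y|\le1$ lies well inside the chart.

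A passage through the box is described by $h$, by $\sigma=\sgn x$, and by real entry and exit times $s$ and $t$, defined through
\begin{equation}\label{eq:xy}
|x_n|=e^{-\nu(h)(t-n)},\qquad |y_n|=e^{-\nu(h)(n-s)} .
\end{equation}
Its duration is $t-s=\tau(h)=\ell(h)/\nu(h)$, where $\ell(h)=\log(1/|h|)$. For small $h\neq0$, the function $\rho(h)=e^{-\lambda\tau(h)}=|h|^{\lambda/\nu(h)}$ satisfies
\begin{equation}\label{eq:rho}
\rho=|h|\,[1+O(|h|\ell)],\qquad
\frac{d\rho}{dh}=\sgn h+O(|h|\ell),\qquad
\frac{d^2\rho}{dh^2}=O(\ell).
\end{equation}
Since $(\nu-\lambda)\tau=O(|h|\ell)$, replacing $\nu$ by $\lambda$ in Eq.~\eqref{eq:xy} changes only a bounded factor for $s\le n\le t$.

\subsection{Homoclinic region}

We choose the sign of $y$ so that the loop leaving with $\sgn x=\sigma$ returns with $\sgn y=\sigma$. An orbit that exits with small $h$ returns after a bounded number of steps. Successive passages are thus related by
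\begin{equation}\label{eq:map}
\begin{aligned}
h_{j+1}&=G_{\sigma_j}(t_j,h_j), & s_{j+1}&=t_j+a_{\sigma_j}(t_j,h_j),\\
\sigma_{j+1}&=\sigma_j\sgn h_{j+1},\qquad & t_{j+1}&=s_{j+1}+\tau(h_{j+1}).
\end{aligned}
\end{equation}
The functions $G_\sigma$ and $a_\sigma>0$ come from a fixed iterate of $f$. They have period one in $t$, and are analytic and uniformly bounded on a fixed complex neighbourhood of $\mathbb R\times\{0\}$. We often omit the index $\sigma$, and a dot denotes $d/dt$.

The function $g_\sigma(t)=G_\sigma(t,0)$ measures the splitting, and vanishes for $f_0$. Its zeros modulo one label the primary homoclinic orbits. We set
\begin{equation}\label{eq:eps}
\eps=\max_{\sigma,t}\max\big(|g_\sigma|,|\dot g_\sigma|,|\ddot g_\sigma|\big),\qquad L=\log(1/\eps).
\end{equation}
The proofs only use that $\eps$ is a small upper bound for this maximum, so the case $\eps=0$ follows by taking a limit. By the mean value theorem,
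\begin{equation}\label{eq:G}
|G|+|\partial_tG|+|\partial_t^2G|\lesssim\eps+|h| .
\end{equation}

The period of the orbits of $H_0$ diverges logarithmically at $\Sigma$, so $f_0$ has nonzero twist nearby. By the twist theorem \cite{SiegelMoser}, any given Diophantine invariant circles on the three sides of $\Sigma$ persist for $f$ close to $f_0$. Hence every neighbourhood of $\Sigma$ contains an $f$-invariant \emph{layer}, which in turn contains a fixed neighbourhood of $\Sigma$. In particular, for any small $h_*$, orbits starting in a suitable fixed neighbourhood of $O$ have $|h_j|\le h_*$ for all $j$. For them, Eq.~\eqref{eq:map} holds at all times.

\subsection{Trace along a homoclinic orbit}

Let $\theta$ be a zero of $g$ and put $a=a(\theta,0)$. The associated orbit has $z_{-k}=(x,0)$ and $z_l=(0,y)$, with $xy=e^{-\lambda(k+l-a)}$. By Eq.~\eqref{eq:xy}, a variation at $z_{-k}$ gives
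\[
dh_0=x\,dy,\qquad dt_0=-\frac{dx}{\lambda x}+O(k)\,dh_0 .
\]
After the turn, $dh_1=\dot g(\theta)\,dt_0+O(1)\,dh_0$. At $z_l$ one has $dx_l=dh_1/y$ and $dy_l=y[\lambda\,ds_1+O(l)\,dh_1]$. The $xx$ entry of $Df^{k+l}$ is therefore $-\dot g(\theta)/(\lambda xy)$, and the other three entries are $o(1/xy)$. The Jacobians of the change to $(q,p)$ at the two ends have the same limit, so they drop out of the trace. We obtain
\begin{equation}\label{eq:F}
\chi=-\dot F_\sigma(\theta)/\lambda,\qquad F_\sigma(t)=e^{-\lambda a_\sigma(t,0)}g_\sigma(t).
\end{equation}

Let $\Gamma_\sigma$ be the contribution of the loop $\sigma$ to $\Gamma$, and let $\phi_\sigma=\dot F_\sigma-\ddot F_\sigma/\lambda$, so that $\phi_\sigma=O(\eps)$. Between consecutive zeros $\theta_1$ and $\theta_2$ of $g$, the integral of $\phi\sgn g$ equals $(|\dot F(\theta_1)|+|\dot F(\theta_2)|)/\lambda$. Each simple zero borders one interval of each sign. Consequently,
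\begin{equation}\label{eq:mean}
\int_0^1\ind_{g_\sigma>0}\,\phi_\sigma\,dt=-\int_0^1\ind_{g_\sigma<0}\,\phi_\sigma\,dt=\Gamma_\sigma .
\end{equation}

The following lemma lets us avoid any transversality assumption.

\begin{lemma}\label{lem:zeros}
One has $\Gamma\lesssim\eps$. The zeros with $|\dot g|<\eps^2$ contribute $O(\eps^2L)$ to $\Gamma$. For $v=O(\eps^3)$,
\begin{equation}\label{eq:small}
\int_0^1\ind_{|g|\le v}\,|\phi|\,dt\lesssim\eps^2L .
\end{equation}
\end{lemma}

\emph{Proof.} Since $\dot g$ vanishes between any two zeros of $g$, we have $\sum_\theta|\dot g(\theta)|\le\int_0^1|\ddot g|\,dt$. This gives the first claim. As $|\phi|\lesssim|g|+|\dot g|+|\ddot g|$, all three claims follow if $\max|\ddot g|\le\eps^2$.

Otherwise, $\ddot g$ is bounded in a fixed strip and exceeds $\eps^2$ in modulus at a real point. By Jensen's formula it has $O(L)$ real zeros per period. By Rolle's theorem so do $\dot g$ and $g$, which gives the second claim. The set $|g|\le v$ then splits into $O(L)$ intervals on which $\dot g$ and $\ddot g$ keep their signs. On each of them, $\int|\dot g|\le2v$ and $(\int|\ddot g|)^2\le2\int|\dot g\ddot g|\le4\eps v$. This gives Eq.~\eqref{eq:small}. \hfill$\square$

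\section{Exponential growth rate}\label{sec:rate}

Both bounds follow a curve of initial conditions near $O$, parametrised by $u$. A prime denotes $d/du$, and the initial passage has the index $j=0$. We use the variables
\begin{equation}
\xi_j=e^{-\lambda t_j},\qquad \eta_j=e^{-\lambda s_j},\qquad \xi_j=\eta_j\,\rho(h_j).
\end{equation}

\subsection{Lower bound}

Fix a small constant $\varrho$. Take a horizontal segment in the box $|x|,|y|\le\varrho^2w$, with $u=x$. On it $|\xi_0'|\ge1/2$. Moreover, Eq.~\eqref{eq:xy} gives
\begin{equation}\label{eq:cone0}
|h_0|\le|x|,\qquad |dh_0/dt_0|\le2\lambda|x|
\end{equation}
for every direction in the wide cone $|dy|\le|dx|/\varrho$.

\emph{Strands.} Put $\delta=\eps^5$. A \emph{strand} is an interval of $u$ on which, for some $j$, the sign $\sigma_j$ is constant, $t_j$ runs monotonically over a half-line, and
\begin{equation}\label{eq:cone}
|h_j|\le\delta,\qquad|dh_j/dt_j|\le2\lambda\delta .
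\end{equation}
It is \emph{available} at time $n$ if the half-line contains $[n,\infty)$ and $s_j\le n$ on it. A \emph{pair} consists of two strands with opposite $\sigma_j$, and its \emph{weight} is a lower bound for $|\xi_j'|$ on both. The two sides of $x=0$ give a first pair, of weight $1/2$, which is available from an integer time $n_1=n_w+O(L)$.

Consider a strand available at time $n$, and a zero $\theta\ge n+1$ of $g_{\sigma_j}$ with $|\dot g(\theta)|\ge\eps^2$. For $|t_j-\theta|\le\eps^2$,
\[
\frac{dh_{j+1}}{dt_j}=\dot g(\theta)+O(\eps^3)=\dot g(\theta)[1+O(\eps)],
\]
and $h_{j+1}=O(\delta)$ at $t_j=\theta$. Thus $h_{j+1}$ crosses $[-\delta,\delta]$ monotonically. On the two intervals $0<\pm h_{j+1}\le\delta$ we have $ds_{j+1}/dh_{j+1}=O(\eps^{-2})$, so Eq.~\eqref{eq:rho} gives $d\xi_{j+1}/dh_{j+1}=\pm\eta_{j+1}[1+O(\eps)]$. With Eq.~\eqref{eq:F}, it follows that
\begin{equation}\label{eq:step}
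\frac{dh_{j+1}}{dt_{j+1}}=-\lambda h_{j+1}[1+O(\eps)],\qquad
\Big|\frac{d\xi_{j+1}}{d\xi_j}\Big|=|\chi|\,[1+O(\eps)].
\end{equation}
The two intervals are therefore a new pair, available from the time $\theta+O(L)$. Different zeros give disjoint pairs: they are at least $\eps$ apart, because $\dot g$ vanishes between them and $|\ddot g|\le\eps$.

\emph{Counting.} At each integer $n\ge n_1$, apply this construction to both strands of every pair counted so far, using the zeros in $[n+1,n+2)$. Count the new pairs from the time $n+d$, where the integer $d=O(L)$ is large enough for them to be available. The total weight $Z(n)$ is nondecreasing and obeys
\begin{equation}
Z(n+d)\ge Z(n+d-1)+\tilde\Gamma Z(n),\qquad Z(n_1)=1/2 .
\end{equation}
Here $0\le\tilde\Gamma=\Gamma+O(\eps^2L)$, by Eq.~\eqref{eq:step} and Lemma~\ref{lem:zeros}. Set $\gamma_-=\tilde\Gamma e^{-\tilde\Gamma d}=\Gamma+O(\eps^2L)$. Then $\gamma_-e^{\gamma_-d}\le\tilde\Gamma$, and induction gives
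\begin{equation}\label{eq:Z}
Z(n)\ge\tfrac12e^{\gamma_-(n-n_1-d)}\gtrsim e^{\gamma_-(n-n_w)} .
\end{equation}

\emph{Contribution to the indicators.} On each strand counted at time $n$, keep the points with $0\le t_j-n-\lambda^{-1}\log(1/\varrho)\le1$. These sets are disjoint, also for different $j$, since only one passage is in progress at time $n$. On them $|h_j|+|dh_j/dt_j|\lesssim\varrho^3$. By Eq.~\eqref{eq:xy} and $y_n=h_j/x_n$,
\[
|x_n|\asymp\varrho,\qquad |y_n|\lesssim\varrho^2,\qquad
|dx_n|\asymp\varrho\,|dt_j|,\qquad |dy_n|\lesssim\varrho\,|dx_n| .
\]
The derivation of Eq.~\eqref{eq:step} applies to every tangent direction that obeys Eq.~\eqref{eq:cone}. Hence $M$ maps the whole cone $|dy|\le|dx|/\varrho$ into a cone $|dy|\lesssim\varrho|dx|$. In particular, $dx_n$ does not vanish on the wide cone, so $|M_{xy}|\le\varrho|M_{xx}|$. The narrowness of the image then bounds the second row, and
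\[
M=M_{xx}\,[\,\mathrm{diag}(1,0)+O(\varrho)\,].
\]
Both ends of the orbit lie within $O(\varrho)$ of $O$. We now fix $\varrho$ so small that $|\Tr M|\gtrsim|M_{xx}|$ in the coordinates $(q,p)$, and that $|\{A\circ f^n,B\}|\gtrsim|M_{xx}|$. The latter uses the assumption on $dA$ and $dB$.

On each retained set, $\int M_{xx}^2\,du\asymp\int|t_j'|\,dt_j$, which is at least a constant times $e^{\lambda n}$ times the weight. We sum over strands and integrate over $y$, using $W\gtrsim w^{-2}$. This yields
\begin{equation}\label{eq:lower}
C(n),\ \mathcal T(n)\ \gtrsim\ w^{-1}e^{\lambda n}Z(n)\ \gtrsim\ w^{-2}e^{(\lambda+\gamma_-)(n-n_w)} .
\end{equation}
For $n_w+n_0\le n<n_1$ we use the initial passage alone, as in Ref.~\cite{Xu}. For large $n_0$ the retained points have $|x|\le\varrho^3w$, so Eq.~\eqref{eq:cone0} can replace Eq.~\eqref{eq:cone}. Since $\gamma_-(n_1-n_w)\lesssim1$, the final bound in Eq.~\eqref{eq:lower} holds in this range too.

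\subsection{Upper bound}

Let $Q_w$ be the box $|x|,|y|\le w$. For now $w\le w_*$, where $w_*$ is so small that orbits from $Q_{3w_*}$ keep $|h_j|\le h_*$. As curves we take the circles $z(u)=z_c+w(\cos u,\sin u)$. Brackets $\av{\cdot}$ denote the uniform average over $u$ and over $z_c\in Q_{2w}$. Points on the stable manifold have measure zero and are discarded.

The stretching is carried by $m_j$, and we control it through $D_j$, where
\begin{equation}
m_j=\xi_jt_j'^2,\qquad D_j=(\xi_jt_j')'=-\xi_j''/\lambda .
\end{equation}
For $j\ge1$ the remainders are measured by
\begin{equation}
\begin{aligned}
r_j&=\eta_j\big[\,|h_j''|+|h_j's_j'|+|h_j|(s_j'^2+|s_j''|)\,\big],\\
e_j&=\ell(h_j)\big[\,|h_j|\,r_j+\eta_jh_j'^2\,\big].
\end{aligned}
\end{equation}
For the initial passage we set $r_0=e_0=w+w^3\log(1/|x|)$. The chain rule gives the following pointwise estimates, proved in Appendix~\ref{app:point}.

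\begin{lemma}\label{lem:point}
For all $j\ge0$,
\begin{gather}
|D_j|\lesssim r_j+e_j,\label{eq:p1}\\
r_{j+1}\lesssim\eps(m_j+r_j)+e_j,\qquad\text{and}\quad r_{j+1}\lesssim e_j\ \text{ if }|h_j|\ge\eps,\label{eq:p2}\\
D_{j+1}=\sgn(h_{j+1})\,\phi_{\sigma_j}(t_j)\,m_j+O(\eps r_j+e_j+e_{j+1}).\label{eq:p3}
\end{gather}
\end{lemma}

\emph{Weights in time.} Let $\gamma_\sigma=\Gamma_\sigma+c_1\eps^2L$ and $\gamma=\sum_\sigma\gamma_\sigma$, with $c_1\ge1$ to be chosen. (From here on, an index on $\gamma$ always labels a loop.) Once $c_1\eps L\le1$ we have $\gamma\lesssim\eps$, so the constants below do not depend on $c_1$. For a given observation time $n\ge0$, define
\begin{equation}
\begin{gathered}
\psi(t)=e^{-\gamma t-\lambda|t-n|/6},\qquad
\Psi(t)=e^{-\gamma t}\int_t^\infty e^{-\lambda|v-n|/6}\,dv,\\
\Psi_\sigma(t)=\int_t^\infty\big[\gamma_\sigma\Psi(v)+\tfrac12\psi(v)\big]\,dv .
\end{gathered}
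\end{equation}
Then $-\dot\Psi=\gamma\Psi+\psi\lesssim\Psi$ and $\sum_\sigma\Psi_\sigma=\Psi$. We introduce
\[
X_j=\av{\Psi(t_j)m_j},\quad P_j=\av{\psi(t_j)m_j},\quad
R_j=\av{\Psi(s_j)r_j},\quad E_j=\av{\Psi(s_j)e_j},
\]
except that we put $R_0=E_0=S$, with $S=we^{-\gamma n_w}$. Since $t_0\ge n_w-O(1)$, we have $\av{\Psi(t_0)r_0}\lesssim S$. The goal is to show that $\sum_j(P_j+E_j)\lesssim S$.

\emph{Integration by parts.} On each circle, the quantities of a given passage are smooth on a countable union of open arcs. At an end of an arc, the exit time of that passage or of an earlier one diverges. Also,
\[
\xi_j(|t_j'|+|h_j'|)\lesssim\eta_j(|s_j'|+|h_j'|)\lesssim\xi_{j-1}(|t_{j-1}'|+|h_{j-1}'|),
\]
so these expressions are bounded for each $j$. As $\Psi(\infty)=0$, the integrations by parts below have no boundary terms.

Integrating $[\Psi_{\sigma_j}(t_j)\xi_jt_j']'$ gives
\begin{equation}\label{eq:ibp1}
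\av{\gamma_{\sigma_j}\Psi(t_j)m_j}+\tfrac12P_j=\av{\Psi_{\sigma_j}(t_j)D_j}\lesssim R_j+E_j .
\end{equation}
In the same way, $\av{|\dot\Psi(t_j)|m_j}\lesssim R_j+E_j$.

Next, let $Y$ be $\Psi$ or one of the $\Psi_\sigma$. Let $b=O(\eps)$ be a function of period one with mean $\bar b$, and let $\Phi=O(\eps)$ be a periodic primitive of $b-\bar b$. Writing $[b(t_j)-\bar b]\,t_j'=[\Phi(t_j)]'$ and integrating by parts, we find
\begin{equation}\label{eq:ibp2}
\av{\ind_{\sigma_j=\sigma}\,Y(t_j)\,[b(t_j)-\bar b]\,m_j}=O\big(\eps(R_j+E_j)\big).
\end{equation}
This says that the stretching is almost uniformly distributed over the phase of the drive.

Finally, let $j\ge1$, and let $k\ge0$ be $\ell$ or a bounded continuous function, with primitive $\mathcal K(h)=\int_0^hk$. On the arcs where $s_j$ and $h_j$ are smooth, zeros of $h_j$ included, integration by parts gives
\begin{equation}\label{eq:ibp3}
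\av{\Psi(s_j)\eta_jk(h_j)h_j'^2}=-\av{\mathcal K(h_j)\,[\Psi(s_j)\eta_jh_j']'}\lesssim\av{|\mathcal K(h_j)|\,\Psi(s_j)\,r_j}.
\end{equation}
The case $k=\ell$ follows from the bounded case by monotone approximation.

\emph{The remainders are small.} With $k=\ell$, Eq.~\eqref{eq:ibp3} gives
\[
E_{j+1}\lesssim\av{\Psi(s_{j+1})\,|h_{j+1}|\,\ell(h_{j+1})\,r_{j+1}} .
\]
If $|h_j|<\eps$, then $|h_{j+1}|\lesssim\eps$ by Eq.~\eqref{eq:G}. Otherwise $r_{j+1}\lesssim e_j$. Since $\Psi$ decreases, this and Eq.~\eqref{eq:p2} yield
\[
R_{j+1}\lesssim\eps(X_j+R_j)+E_j,\qquad
E_{j+1}\lesssim\eps LR_{j+1}+h_*\ell(h_*)E_j .
\]
Together with Eq.~\eqref{eq:ibp1}, these inequalities show inductively that all the averages are finite. Let $X$, $P$, $R$, $E$ be the sums over $0\le j\le J$. We fix $h_*$ so small that the last term can be absorbed after summation. Then $E\lesssim S+\eps LR$, and hence, uniformly in $J$,
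\begin{equation}\label{eq:RE}
R\lesssim S+\eps X,\qquad E\lesssim S+\eps^2LX .
\end{equation}

We also need the fact that short passages carry little stretching:
\begin{equation}\label{eq:short}
\av{\ind_{|h_j|\ge\eps^3}\,\Psi(t_j)\,m_j}\lesssim LR_j .
\end{equation}
For $j\ge1$, this follows from $m_j\lesssim r_j+\eta_jh_j'^2/|h_j|$ and Eq.~\eqref{eq:ibp3} with $k=1/\max(|h|,\eps^3)$. For $j=0$, it follows by averaging $m_0\lesssim w^2/|x|$ over $|x|\ge\eps^3$.

\emph{The main term.} By Eq.~\eqref{eq:p3},
\begin{equation}\label{eq:mt}
\av{\Psi_{\sigma_{j+1}}(t_{j+1})D_{j+1}}
=\av{\Psi_{\sigma_{j+1}}(t_{j+1})\sgn(h_{j+1})\,\phi\,m_j}+O(\eps R_j+E_j+E_{j+1}).
\end{equation}
Here and below, $\phi$ and $g$ stand for $\phi_{\sigma_j}(t_j)$ and $g_{\sigma_j}(t_j)$. We now make the replacement
\[
\Psi_{\sigma_{j+1}}(t_{j+1})\sgn h_{j+1}\ \longrightarrow\ \Psi_{\sigma_j\sgn g}(t_j)\sgn g .
\]
Put $v=(1+\sup|\partial_hG|)\,\eps^3$. We bound the error on three sets, which together cover all cases.
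\begin{enumerate}
\item If $|h_j|\ge\eps^3$, the error is $O(\eps LR_j)$ by Eq.~\eqref{eq:short}.
\item If $|g|\le v$, we use Eq.~\eqref{eq:ibp2} with $b=\ind_{|g|\le v}|\phi|$, and Eq.~\eqref{eq:small}. The error is $O(\eps^2LX_j+\eps R_j+\eps E_j)$.
\item Otherwise, $h_{j+1}$ has the sign of $g$ and $|h_{j+1}|\ge\eps^3$. Then $t_{j+1}-t_j\le3L/\lambda+O(1)$. Over this time each $\Psi_\sigma$ changes by $O(\eps L\Psi(t_j)+\eps^{-1/2}\psi(t_j))$. The error is $O(\eps^2LX_j+\eps^{1/2}P_j)$.
\end{enumerate}
After the replacement, we apply Eq.~\eqref{eq:ibp2} with $b=\pm\ind_{\pm g>0}\,\phi$. By Eq.~\eqref{eq:mean}, both functions have the mean $\Gamma_{\sigma_j}$. The two weights $\Psi_\sigma$ add up to $\Psi$, so the main term becomes $\av{\Gamma_{\sigma_j}\Psi(t_j)m_j}$.

We insert this in Eq.~\eqref{eq:ibp1} and sum over $j\le J$. The term $j=0$ is $O(S)$. With Eq.~\eqref{eq:RE}, we obtain
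\[
\sum_{j\le J}\av{\gamma_{\sigma_j}\Psi(t_j)m_j}+\tfrac12P
\le\sum_{j\le J}\av{\Gamma_{\sigma_j}\Psi(t_j)m_j}+c_2\big(S+\eps^2LX+\eps^{1/2}P\big),
\]
where $c_2$ does not depend on $J$ or $c_1$. The two sums differ by $c_1\eps^2LX$. Choosing $c_1=c_2+1$ gives $\eps^2LX+P\lesssim S$ for small $\eps$. Using Eq.~\eqref{eq:RE} again and letting $J\to\infty$,
\begin{equation}\label{eq:PE}
\sum_{j\ge0}(P_j+E_j)\lesssim S .
\end{equation}

\emph{Return to the stability matrix.} Suppose that passage $j$ is in progress at time $n$. By Eqs.~\eqref{eq:xy} and \eqref{eq:map},
\[
|z_n'|^2\lesssim e^{-2\lambda(t_j-n)}t_j'^2+t_{j-1}'^2+h_{j-1}'^2 ,
\]
where for $j=0$ the last two terms are replaced by $w^2$. Since $t_{j-1}\le n\le t_j$, the first two terms equal $e^{\lambda n-\lambda|t_i-n|}m_i$ with $i=j$ and $i=j-1$. Each is at most $e^{(\lambda+\gamma)n}\psi(t_i)m_i$. For the third term, $h_0'^2\lesssim w^2$, while for $i\ge1$ and $s_i\le n$,
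\[
h_i'^2\le e^{\lambda s_i}e_i\lesssim e^{(\lambda+\gamma)n}\Psi(s_i)e_i .
\]
By Eq.~\eqref{eq:PE}, these points contribute $O(Se^{(\lambda+\gamma)n})$ to $\av{|z_n'|^2}$. Every other point was in a passage a bounded number of steps earlier, so the same bound holds for the full average.

On $Q_w$, the circles sample all positions and directions uniformly, with $|z'|=w$. Therefore, for $w\le w_*$ and all $n\ge0$,
\begin{equation}\label{eq:box}
w^{-2}\int_{Q_w}\|M(n)\|^2\,dx\,dy\lesssim w^{\gamma/\lambda-1}e^{(\lambda+\gamma)n}=w^{-2}e^{(\lambda+\gamma)(n-n_w)} .
\end{equation}

It remains to pass to the Gaussian. For any $w\le1$,
\[
W\lesssim1+\sum_{k\ge0,\ 2^kw\le w_*}2^{-k}(2^kw)^{-2}\,\ind_{Q_{2^kw}} .
\]
The bound \eqref{eq:box} decreases with $w$, so it also bounds the contribution of the sum. Now take an invariant layer so thin that each of its points enters $Q_{w_*}$ within a bounded number of steps. By area preservation and Eq.~\eqref{eq:box}, the constant term contributes $O(e^{(\lambda+\gamma)n})$ on this layer. Outside the layer, the integral of $W\|M\|^2$ is $O(e^{\lambda n})$ by (H2). Thus
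\begin{equation}\label{eq:upper}
C(n),\ \mathcal T(n)\ \lesssim\ \int W\|M(n)\|^2\,dq\,dp\ \lesssim\ w^{-2}e^{(\lambda+\gamma)(n-n_w)} .
\end{equation}
The exponents in Eqs.~\eqref{eq:lower} and \eqref{eq:upper} both equal $\lambda+\Gamma+O(\eps^2L)$. This proves Theorem~\ref{thm}. \hfill$\square$

\section{Applications and complementary findings}\label{sec:appl}

We now take $H_0=p^2/2+\lams^2\cos q$ and measure time in its units. Let $\mathcal E(v)$ be the difference in $H_0$ between the unstable and stable manifolds at the position $q=4\arctan e^{\lams v}$. The function $h$, continued along the stable manifold by backward iteration, vanishes on that manifold and equals $g$ on the unstable one. Hence $F(t(v))=c(v)\mathcal E(v)$, where the analytic functions $c$ and $t$ converge to their unperturbed forms.

For $f_0$ one has $|dt/dv|=1$. At an energy distance $\delta E$ from $\Sigma$, the time between two exits is $a+\tau=-\lams^{-1}\log|c\,\delta E|+o(1)$. For the pendulum this time is $\lams^{-1}\log(32\lams^2/|\delta E|)+o(1)$ \cite{Chirikov}, so $|c|\to1/(32\lams^2)$. By Eq.~\eqref{eq:F}, a zero of $\mathcal E$ thus has $|\chi|=|d\mathcal E/dv|\,[1+o(1)]/(32\lams^3)$.

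In the examples below the two loops are symmetric. To leading order, $\mathcal E$ and its first two derivatives are those of a sinusoid of amplitude $\Delta$ and frequency $\omega$. There are then $2\omega/\pi$ primary orbits per unit time, and $\eps\lesssim\omega^2\Delta$. Theorem~\ref{thm} becomes
\begin{equation}\label{eq:universal}
\Lambda=\lambda+\frac{\omega^2\Delta}{16\pi\lams^3}\,[1+o(1)],
\end{equation}
where $\lambda$ is the exact Floquet exponent of the origin.

\subsection{Driven pendulum}

The Hamiltonian studied in Ref.~\cite{Michel} is
\begin{equation}
H=\frac{p^2}{2}+\lams^2\cos q+\kappa\omega\lams\cos q\,\cos(\omega t+\varphi),\qquad\kappa>0 .
\end{equation}
We write $\Omega=\omega/\lams$.

First let $\kappa\to0$ at fixed $\Omega$, and let $f$ be the one-period map. By Melnikov's method \cite{Melnikov,Chirikov}, $\mathcal E$ is a sinusoid up to $O(\kappa^2)$ in $C^2$, with amplitude
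\[
\Delta=\kappa\omega^2\lams\int_{-\infty}^\infty\frac{2\cos\omega t}{\cosh^2\lams t}\,dt
=\frac{2\pi\kappa\omega^3}{\lams\sinh(\pi\Omega/2)} .
\]
This amplitude also appears in Appendix~D of Ref.~\cite{Michel}. The functions $c$ and $t$ are analytic in $\kappa$. Moreover $\lambda=\lams+O(\kappa^2)$, since a shift by half a period reverses the sign of $\kappa$. Equation~\eqref{eq:Lambda} gives
\begin{equation}\label{eq:pend}
\Lambda=2\lambda_{\rm eff}=\lams\left[1+\frac{\kappa\,\Omega^5}{8\sinh(\pi\Omega/2)}+O\Big(\kappa^2\log\frac1\kappa\Big)\right].
\end{equation}

Reference~\cite{Michel} focuses on rapid driving, $\Omega\to\infty$ at fixed $\mu=\kappa\Omega$. Here we let $f$ be the evolution over the whole number of periods closest to $1/\lams$, and (H1) follows by averaging. We restrict $W$ to any fixed range of momenta, which excludes the separate resonances at $p=\pm\omega$.

The splitting in this regime is known \cite{BFGS}. In the normalisation of Theorem~2.5 of Ref.~\cite{BSM}, and uniformly on bounded intervals of $v$,
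\begin{equation}\label{eq:sinus}
\mathcal E(v)=\Delta\,[\sin(\omega v+\text{const})+o(1)],
\end{equation}
with $\Delta=2\lams^2|\Theta(\mu)|\Omega^2e^{-\pi\Omega/2}$, provided that $\Theta(\mu)\ne0$. The Stokes constant $\Theta(\mu)=2\pi\mu+O(\mu^2)$ is analytic, so it has only isolated zeros.

Equation~\eqref{eq:sinus} may be differentiated. Indeed, its remainder is bounded on a fixed complex neighbourhood, and is at most $\zeta\Delta$ on the real interval, where we may take $1/\Omega\le\zeta=o(1)$. Since $|\log(\zeta\Delta)|=O(\omega)$, the two-constants theorem bounds it by $O(\zeta\Delta)$ within a distance $1/\omega$ of a smaller interval. By Cauchy's estimate, its $k$th derivative is $o(\omega^k\Delta)$. Hence Eq.~\eqref{eq:universal} applies, and
\begin{equation}\label{eq:fast}
\Lambda=\lambda+\frac{\lams|\Theta(\mu)|}{8\pi}\,\Omega^4e^{-\pi\Omega/2}\,[1+o(1)].
\end{equation}
In both regimes, $\lambda_{\rm eff}$ exceeds $\lambda/2$ and tends to $\lams/2$.

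\subsection{Kicked rotor}

The standard map $p\mapsto p+K\sin q$, $q\mapsto q+p+K\sin q$ has a fixed point at the origin with $\cosh\lams=1+K/2$. Rescale $p$ by $\lams$ and assign the duration $\lams$ to each kick. The map is then a discretisation of the pendulum with unit exponent. Its iterate of order $\lfloor1/\lams\rfloor$ satisfies (H1) as $K\to0$. The rescaling of $W$, $A$ and $B$ affects only prefactors.

The splitting was found by Lazutkin \cite{Lazutkin} and proved by Gelfreich \cite{Gelfreich}; see also Ref.~\cite{GL}. In the rescaled variables it has the form \eqref{eq:sinus}, with
\[
\omega=2\pi/\lams,\qquad \Delta=2\omega_0\lams^{-2}e^{-\pi^2/\lams},\qquad\omega_0=1118.8277\ldots
\]
This corresponds to the homoclinic invariant $4\pi\omega_0\lams^{-2}e^{-\pi^2/\lams}$ in the original variables. Derivatives are controlled as above. We apply Eq.~\eqref{eq:universal} with unit exponent, and multiply by $\lams$ to obtain the rate per kick. Since $\lams=\sqrt K\,[1+O(K)]$,
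\begin{equation}\label{eq:rotor}
\Lambda=\lams+\frac{\pi\omega_0}{2}\,K^{-3/2}\,e^{-\pi^2/\sqrt K}\,[1+o(1)]\qquad(K\to0).
\end{equation}
The bound $\Lambda\ge\lams$ of Ref.~\cite{Xu} is therefore strict for all small $K>0$, although it is accurate to all orders in $K$.

\subsection{Long-time behaviour and finite samples}\label{sec:sample}

By Theorem~\ref{thm}, $\log C(n)$ stays within a bounded distance of one straight line, of slope $\lambda+\Gamma$, from $n_w+n_0$ until $n-n_w$ is of order $1/(\eps^2L)$. This distance does not depend on $\hbar$ or on the perturbation. Later, the mean slope can differ from $\lambda+\Gamma$ only by $O(\eps^2L)$. The exact average thus shows neither a crossover to $(\lams+\laml)/2$ nor a final Lyapunov regime.

A finite sample behaves differently. Cut $W$ off near $O$, so that all orbits stay in a layer. By a smooth cutoff outside it, we can extend $f$ and $f_0$ to diffeomorphisms of a closed surface, with $f\to f_0$ in $C^\infty$ and with $f_0$ still the time-one map of a flow. Such a map has zero topological entropy \cite{Young}. The entropy is upper semicontinuous in the $C^\infty$ topology \cite{Yomdin}, and it bounds the growth rate of $\int\|Df^n\|$ by Kozlovski's formula \cite{Kozlovski}. So for any $\beta>0$ and $f$ close enough to $f_0$,
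\begin{equation}\label{eq:first}
\int W\|M(n)\|\,dq\,dp\le c_3e^{\beta n},
\end{equation}
where $c_3$ may depend on $f$, $W$ and $\beta$. In particular, the asymptotic rate of the mean \emph{absolute} trace tends to zero, so it does not approach $\lams/4$ either.

Now draw $N$ initial conditions from $W$. By Markov's inequality, at any given $n$ and with probability at least $1-\alpha$,
\begin{equation}
\frac1N\sum_{i=1}^N\|M_i(n)\|^2\le N\Big(\frac1N\sum_{i=1}^N\|M_i(n)\|\Big)^2\le\frac{c_3^2}{\alpha^2}\,Ne^{2\beta n} .
\end{equation}
Comparing with Eq.~\eqref{eq:lower}, the sampled OTOC falls exponentially below the true one once $n$ exceeds $(\lambda-2\beta)^{-1}\log N$ plus a constant. A sampled curve must therefore bend to a smaller slope. This is a plausible origin of the second crossover of Ref.~\cite{Michel}, although we have not examined their data. It can be tested by varying $N$.

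\section{Conclusion}

Near integrability, the scrambling rate at a hyperbolic fixed point equals its stability exponent plus the sum of the absolute renormalised traces of its primary homoclinic orbits. The Lyapunov exponent of the chaotic layer does not appear in this formula. Equations~\eqref{eq:pend}, \eqref{eq:fast} and \eqref{eq:rotor} give the leading increase for a weakly driven pendulum, a rapidly driven pendulum and the kicked rotor.

The results are classical and asymptotic. We have not quantified how small the perturbation must be, and strongly mixed phase spaces are not covered. We have located all limit points of $n^{-1}\log C(n)$ within the stated error, without proving that they coincide. Finally, the correction changes $C(n)$ appreciably only after a time $1/\Gamma$. Observing it in a quantum OTOC would require an Ehrenfest time at least that long.

\appendix

\section{Pointwise estimates}\label{app:point}

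We prove Lemma~\ref{lem:point}. The first step is to show Eq.~\eqref{eq:p1} together with
\begin{equation}\label{eq:aux}
\xi_j\big[\,|h_j|(t_j'^2+|t_j''|)+|h_j''|+|h_j't_j'|+h_j'^2\,\big]\lesssim e_j .
\end{equation}

For $j\ge1$ we drop the index. From $t=s+\tau(h)$,
\[
\xi\asymp\eta|h|,\qquad |t'|\lesssim|s'|+\frac{|h'|}{|h|},\qquad
|t''|\lesssim|s''|+\frac{|h''|}{|h|}+\frac{h'^2}{h^2}.
\]
The left side of Eq.~\eqref{eq:aux} is therefore $O(|h|r+\eta h'^2)$, as required. Next,
\[
\xi''=\eta''\rho+(2\eta'h'+\eta h'')\frac{d\rho}{dh}+\eta h'^2\frac{d^2\rho}{dh^2}.
\]
With Eq.~\eqref{eq:rho}, this gives
\begin{equation}\label{eq:xi2}
\xi''=\sgn(h)\,(\eta h)''+O(e).
\end{equation}
Since $|(\eta h)''|\lesssim r$, Eq.~\eqref{eq:p1} follows.

For $j=0$, the coordinates $x$, $y$ and their first two derivatives are $O(w)$. Hence
\[
|h_0|\lesssim w|x|,\qquad |h_0'|+|h_0''|\lesssim w^2,\qquad
\xi_0\asymp|x|,\qquad t_0'^2+|t_0''|\lesssim w^2/x^2 .
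\]
The left side of Eq.~\eqref{eq:aux} is thus $O(w^3)$. Write $\xi_0=|x|e^{U}$ with $U=[\lambda/\nu(h_0)-1]\log|x|$. Then $U$ is bounded, $|U'|\lesssim w^2\log(1/|x|)$, and $|U''|\lesssim w^2\log(1/|x|)+w^3/|x|$. It follows that $|\xi_0''|\lesssim r_0$, which is Eq.~\eqref{eq:p1}.

Now let $j\ge0$. Differentiating Eq.~\eqref{eq:map} twice, and using Eq.~\eqref{eq:G} and $\eta_{j+1}\le\xi_j$, we get
\[
r_{j+1}\lesssim\xi_j\big[(\eps+|h_j|)(t_j'^2+|t_j''|)+|h_j''|+|h_j't_j'|+h_j'^2\big].
\]
If $|h_j|\ge\eps$, this is $O(e_j)$ by Eq.~\eqref{eq:aux}. In general, the additional term is $O(\eps(m_j+|D_j|))$, because $\xi_jt_j''=D_j+\lambda m_j$. This proves Eq.~\eqref{eq:p2}.

Finally, $\eta_{j+1}h_{j+1}=\xi_j[F(t_j)+h_jF_1(t_j,h_j)]$, where $F_1$ is bounded in $C^2$. By Eq.~\eqref{eq:aux}, the second derivative of $\xi_jh_jF_1$ is $O(e_j)$. For the other term,
\[
[\xi_jF(t_j)]''=(\dot F-\lambda F)D_j+(\ddot F-\lambda\dot F)m_j=-\lambda\phi(t_j)m_j+O(\eps|D_j|).
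\]
Inserting this in Eq.~\eqref{eq:xi2} for the index $j+1$ proves Eq.~\eqref{eq:p3}. \hfill$\square$

\section{Orbits far from the separatrix}\label{app:far}

In all cases considered here, $Df$ is uniformly bounded on the relevant orbits. To obtain (H2), it is then enough to find one integer $m$ such that $\|Df^m\|\le e^{\lambda m/2}$ at all their points.

If $W$ is cut off near $O$, its orbits stay in a layer. On the part of the layer outside $\mathcal N$, action--angle variables give $\|Df_0^m\|\le c(1+m)$. We choose $m$ large, and then $f$ close to $f_0$. The same argument covers the rapidly driven pendulum on a bounded range of momenta, since rotational invariant circles confine the orbits.

For the pendulum at fixed $\omega$ and for the kicked rotor, no cutoff is needed. The bound $\|Df_0^m\|\le c(1+m)$ holds uniformly outside $\mathcal N$. For rotations this is seen from
\[
\delta q(t)=p(t)\Big[\frac{\delta q(0)}{p(0)}+\delta H_0\int_0^t\frac{dv}{p(v)^2}\Big],
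\]
together with energy conservation. We fix $m$ accordingly. Each bounded range $|p|\le p_*$ is then covered by continuity.

For $|p|>p_*$, the variational equation is $\delta\ddot q=V\delta q$ with $V=\lams^2\cos q(t)+O(\kappa)$. Over $m$ periods, an integration by parts gives $I(t)=\int_0^tV\,dv=O(1/p_*+\kappa)$. Since
\[
\frac{d}{dt}(\delta p-I\,\delta q)=-I\,\delta p,
\]
the matrix $Df^m$ is as close as we wish to the shear of free motion, for large $p_*$ and small $\kappa$. This shear has norm $O(1+m)$, as required.

For the rescaled standard map, the stability matrix is periodic in $p$. We therefore work on the torus $|p|\le\pi/\lams$, with $W$ periodised. For $|p|>p_*$, write
\[
\lams e^{iq_k}=\frac{\lams}{e^{i\lams p_{k+1}}-1}\,\big(e^{iq_{k+1}}-e^{iq_k}\big).
\]
Over $m/\lams$ kicks, the first factor is $O(1/p_*)$ and has total variation $O(1/p_*^2)$. Summation by parts shows that the partial sums of $\lams\cos q_k$ are $O(1/p_*)$. The preceding argument then applies with these sums in place of $I$.

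\end{document}
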